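\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Knot}{\mathcal K}
\newcommand{\Alg}{\mathcal A}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\HFKm}{\mathrm{HFK}^-}
\newcommand{\HFKa}{\widehat{\mathrm{HFK}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{The knot Floer cube of resolutions from a single grid diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o showed that the knot Floer homology of a closed braid
is the homology of an explicit cube of commutative algebras. We give a short
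combinatorial proof, with signs and with both gradings, which starts from one
grid diagram. The non-local relations are deduced from the local ones by a
bound on degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To a knot $K\subset S^3$, knot Floer homology \cite{Knots,Ras} attaches an
Abelian group $\HFKa(K)$ and a $\Z[U]$-module $\HFKm(K)$, each with a Maslov
grading $M$ and an Alexander grading $A$. In \cite{Cube}, Ozsv\'ath and
Szab\'o expressed both invariants algebraically in terms of a braid whose
closure is $K$. The purpose of this paper is to give a simpler proof of their
theorem. We first recall the objects in its statement.

Let $\Knot$ be a projection of $K$ as a closed braid on $\ell$ strands,
oriented upwards. Let $n$ be the number of crossings, of which $n_+$ are
positive and $n_-$ negative. Subdivide one of the leftmost edges by a vertex
$*$, and number the edges $e_0,\dots,e_{2n}$ along $K$, starting from $*$. At
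a crossing $p$, write $a,b$ for the left and right outgoing edges and $c,d$
for the left and right incoming ones. The \emph{singularization} of $p$ is a
four-valent vertex, of weight $2$. The \emph{smoothing} of $p$ consists of
two bivalent vertices of weight $1$, joining $c$ to $a$ and $d$ to $b$.
Choosing one of the two at every crossing gives an oriented graph $S$, called
a \emph{complete resolution}. We write $\sigma(S)$ for its number of singular
vertices, and $|W|$ for the total weight of a set $W$ of vertices.

Throughout, $\kk$ is a commutative ring with an element $t$ such that
\begin{equation}\label{eq:units}
 t\quad\text{and}\quad 1-t^k\quad(1\le k\le 2n)\quad\text{are invertible.}
\end{equation}
Give each edge $e$ a variable $U_e$, and put $U_k=U_{e_k}$. The algebra
$\Alg(S)$ is the quotient of $\kk[U_0,\dots,U_{2n}]$ by the elements
\begin{align}
 L_p&=tU_a+tU_b-U_c-U_d
   &&\text{for each singular vertex $p$,}\label{eq:L}\\
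 Q_W&=t^{|W|}\prod_{e\colon W\to W^c}U_e-\prod_{e\colon W^c\to W}U_e
   &&\text{for each set of vertices $W\not\ni *$.}\label{eq:Q}
\end{align}
The sets $W$ with one element imply the local relations of \cite{Cube}:
$t^2U_aU_b=U_cU_d$ at a singular vertex, and $tU_a=U_c$, $tU_b=U_d$ at a
smoothing.

A function $I$ from the crossings to $\{0,1\}$ determines a complete
resolution $S_I$, in which the singular crossings are the positive ones with
$I(p)=0$ and the negative ones with $I(p)=1$. Put $|I|=\sum_pI(p)$ and
\[
 C(\Knot)=\bigoplus_I\Alg(S_I).
\]
If $J$ is obtained from $I$ by raising $I(p)$ from $0$ to $1$, map
$\Alg(S_I)$ to $\Alg(S_J)$ by multiplication by $1$ when $p$ is positive
(\emph{unzip}), and by $tU_a-U_d$ when $p$ is negative (\emph{zip}). The
differential is the sum of these maps, with signs which make the faces of the
cube anticommute. All such choices of signs give isomorphic complexes. A
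monomial of degree $j$ in $\Alg(S_I)$ has gradings
\begin{equation}\label{eq:gradings}
 M=\sigma(S_I)-\ell+1-2j,\qquad A=\tfrac12\bigl(M+|I|-n_-\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
There are isomorphisms of bigraded modules
\[
 H_*(C(\Knot))\cong\HFKm(K;\kk),\qquad
 H_*(C(\Knot)/U_0)\cong\HFKa(K;\kk).
\]
The first takes the action of $U_0$ to that of $U$.
\end{theorem}

The ring of Laurent series $\kk=\Z[t^{-1},t]]$ satisfies \eqref{eq:units} and
is flat over $\Z$. For this ring the right-hand sides are
$\HFKm(K)\otimes\Z[t^{-1},t]]$ and $\HFKa(K)\otimes\Z[t^{-1},t]]$, and
Theorem~\ref{thm:main} is \cite[Theorem~1.2]{Cube}. (The completion used
there is an extension of scalars, because each bigraded piece is finitely
generated over $\Z[t]$.)

The hard step in \cite{Cube} is to calculate the Floer homology of a complete
resolution. One Heegaard diagram, whose generators lie over Kauffman states,
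shows that the homology is in a single degree. In a second diagram the
relations \eqref{eq:Q} are found by counting holomorphic disks. The two
diagrams are then compared by handleslides, with twisted coefficients.
Beliakova, Putyra, Robert and Wagner \cite{BPRW} streamlined the holomorphic
argument and supplied the orientations needed over $\Z$; see also
\cite{Gilmore,Untwisted}. The cube itself can be built from grid diagrams
\cite[Section~6]{Cube}, \cite{Xiao}, but the grid argument in \cite{Cube}
takes the groups at its vertices from the holomorphic calculation.

Here those groups are calculated in the grid, from two observations. First,
once the edge variables are inverted, the complex of a resolution becomes a
complex for the unknot. Second, the degree of a generator along an oriented
cycle of length $k$ can be confined to $\{0,\dots,k-1\}$, by sorting the
columns. Together with the local relations, this bound shows that inverting
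the variables loses no homology. No chain representing a non-local relation
has to be found. The only input from Floer theory is that the grid complex of
a knot computes its knot Floer homology, and no result of \cite{Cube} is
assumed.

Several ideas are borrowed. The filtered complex of Section~\ref{sec:cube} is
that of \cite[Sections~4 and~6]{Cube}, rewritten as a tensor product of
matrix factorizations in the manner of \cite{KR}. The distinguished
generators, the two rectangles giving the zip map, and the reason for the
collapse of the spectral sequence also come from \cite{Cube}. Treating
\eqref{eq:Q} separately from \eqref{eq:L} follows \cite{Untwisted}. Grids for
graphs, with their multigrading, appear in \cite{HO}. Recovering a complex
from a localization by bounding the degrees of its generators is the
``window'' argument of algebraic geometry \cite{Beilinson,HL}; for related
resolutions of binomial ideals, see \cite{BPS}.

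Section~\ref{sec:grids} reviews grid complexes and describes our diagram.
Section~\ref{sec:calc} treats complete resolutions, and
Section~\ref{sec:cube} assembles them into a cube. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:proof}, and Section~\ref{sec:example} gives an
example.

\section{Grid diagrams and knot Floer homology}\label{sec:grids}

\subsection{Weighted grids}

Divide the torus $(\mathbb R/m\Z)^2$, $m\ge2$, into unit squares by $m$
horizontal and $m$ vertical circles. A \emph{state} is a set of $m$ lattice
points, one on each circle. A \emph{rectangle from $\x$ to $\y$} is an
embedded rectangle whose southwest and northeast corners form
$\x\setminus\y$, whose other two corners form $\y\setminus\x$, and whose
interior misses $\x$. A \emph{sign assignment} \cite{MOST} is a function
$\epsilon$ from rectangles to $\{\pm1\}$ with the following property. For
states $\x,\z$ and a two-chain $\psi$, the sum over pairs of rectangles
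$\x\xrightarrow{r_1}\y\xrightarrow{r_2}\z$ with $r_1+r_2=\psi$ satisfies
\begin{equation}\label{eq:signs}
 \sum\epsilon(r_1)\epsilon(r_2)=
 \begin{cases}
  1&\text{if $\x=\z$ and $\psi$ is a row,}\\
  -1&\text{if $\x=\z$ and $\psi$ is a column,}\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}

A \emph{weighted grid} $G$ has a sign assignment and finitely many
\emph{markings}. These are points inside the squares, with weights in a
commutative ring. The weight $w(r)$ of a region $r$ is the product of the
weights of its markings. Let $C(G)$ be the free module on the states, with
\[
 \partial\x=\sum_{\y}\ \sum_{r\colon\x\to\y}\epsilon(r)\,w(r)\,\y .
\]
By \eqref{eq:signs},
\begin{equation}\label{eq:square}
 \partial^2=\sum_{\text{rows }\psi}w(\psi)-\sum_{\text{columns }\psi}w(\psi).
\end{equation}

We will need signs which survive the deletion of circles. Those of Gallais
\cite{Gallais} do, as one sees by writing them in a Clifford algebra. Take
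anticommuting generators $u_i$ with $u_i^2=1$, one for each horizontal
circle. If $r$ has its bottom on circle $i$ and its top on circle $j$, put
$u(r)=(u_i-u_j)/\sqrt2$. These elements generate a double cover of the group
of permutations of the horizontal circles. Fix a state $\x_0$, choose for
each $\x$ a lift $\tilde\x$ of the permutation carrying $\x_0$ to $\x$, and
define $\epsilon$ by $u(r)\tilde\x=\epsilon(r)\tilde\y$.

To check \eqref{eq:signs}, note that a row gives $u(r)^2=1$ and a column
gives $-u(r)^2=-1$. Every other composite has exactly two decompositions
\cite{MOST}. Rectangles with no common corner give anticommuting elements.
The two decompositions of an L-shaped region are compared by the identity
$u(u+v)=(u+v)v=-vu$, valid when $u^2=v^2=1$ and $uv+vu=-1$.

Now delete the two circles through a point $z\in\x_0$. The states of the
smaller grid correspond to the states containing $z$, and the same lifts
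define a sign assignment on it. Rectangles of the original grid between such
states keep their signs.

\subsection{Knots}

Suppose that each row and column contains exactly one marking called $X$, of
weight $0$. Then $\partial^2=0$. Let $\Lambda$ be the state consisting of the
southwest corners of the squares marked $X$. It is a cycle, because each
rectangle leaving it covers an $X$. There is an integer grading $N$ on states
with
\[
 N(\Lambda)=0,\qquad N(\x)-N(\y)=1-2\,\#\{X\text{'s in }r\}
 \quad\text{for }r\colon\x\to\y;
\]
it is $M_{\mathbb X}+m-1$ in the notation of \cite[Section~4.3]{Book}.

Suppose that each row and column also contains exactly one marking $O_i$.
Joining the markings in each row and column, with vertical segments passing
over horizontal ones, gives a link.

\begin{theorem}[\cite{MOS,MOST}]\label{thm:grid}
Suppose that this link is a knot $K$, and give each $O_i$ an indeterminate
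weight $V_i$. For any sign assignment and any $i$, the complex $C(G)$ over
$\Z[V_1,\dots,V_m]$ computes $\HFKm(K)$, with $V_i$ acting as $U$, and
$C(G)/V_i$ computes $\HFKa(K)$. The $V_i$ have degree $(N,A)=(0,-1)$, the
Maslov grading is $M=N+2A$, and
\begin{equation}\label{eq:alex}
 A(\x)=-\sum_{z\in\x}\omega(z)+\frac18\sum_{z}\omega(z)-\frac{m-1}2 .
\end{equation}
Here $\omega$ is the winding number of the planar projection, with vertical
segments oriented from $X$ to $O$, and the second sum is over the four
corners of each marked square. For a rectangle $r$ from $\x$ to $\y$, we have
$A(\x)-A(\y)=\#\{X\text{'s in }r\}-\#\{O\text{'s in }r\}$.
\end{theorem}

On a grid, the orientation convention used in \cite[Section~2]{Cube} to
define the integral theory is condition \eqref{eq:signs}; see also
\cite{Sarkar}. The groups with coefficients in $\kk$ are obtained by
tensoring the complexes with $\kk$. They do not depend on the orientation
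of $K$.

\subsection{A grid for the braid}\label{subsec:braid}

Subdivide every edge $e$ of $\Knot$, by a vertex of weight $0$, into a long
initial part $e'$ and a short final part $e''$. This does not change
$\Alg(S)$. Indeed, the new vertex gives the relation $U_{e'}=U_{e''}$. Modulo
these relations each new $Q_W$ is a multiple of an old one, and all the old
ones occur. From now on $S$ denotes the subdivided graph, $E$ its set of
$4n+2$ edges, and
\[
 R=\kk[U_e:e\in E],\qquad L_p=tU_{a'}+tU_{b'}-U_{c''}-U_{d''},\qquad
 U_0=U_{e_0'}.
\]

Draw the closed braid on a cylinder, a strip with top and bottom identified,
so that each element of $E$ is a vertical segment. If $e$ lies on the $j$th
strand, put $e'$ near the abscissa $j$. At a crossing of strands $j$ and
$j+1$, put $c''$ and $d''$ near $j+\frac12$, with $c''$ on the left. Put
$e_{2n}''$ near $\frac12$. Choose the abscissae distinct, with no other one
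between those of $c''$ and $d''$. Each segment then gets its own column. Mark
its bottom by $O$ and its top by $X$.

The two ends of $e''_{2n}$ occupy two consecutive rows. Each crossing
occupies four consecutive rows, as follows:
\[
\begin{array}{c|cc|cc|cc}
4&O& & &X& & \\
3& & &X& & &O\\
2& & & &O&X& \\
1& &X&O& & & \\ \hline
 &a'&c'&c''&d''&d'&b'\\
\multicolumn{7}{c}{\text{negative}}
\end{array}
\qquad\qquad
\begin{array}{c|cc|cc|cc}
4& & &X& & &O\\
3&O& & &X& & \\
2& & & &O&X& \\
1& &X&O& & & \\ \hline
 &a'&c'&c''&d''&d'&b'\\
\multicolumn{7}{c}{\text{positive}}
\end{array}
\]
The order of the columns $a',c'$ is immaterial, as is that of $d',b'$, which
may coincide. The horizontal segment in row $3$ passes under one vertical
segment, and there are no other crossings. So this is a grid diagram $G_K$
for $K$; cf.\ \cite{Cromwell}. The four squares in rows $3,4$ and columns
$c'',d''$ form the \emph{block} of $p$. Let $z_p$ be its center. We use the
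signs above, with a state $\x_0$ containing all the $z_p$.

For $e=e_k$, give the $O$'s of $e'$ and $e''$ the weights $t^kU_{e'}$ and
$t^kU_{e''}$. If $e$ ends at a crossing, put an extra marking of weight
$t^{-k}$ in the square of the $X$ in column $e''$. Up to rescaling the
variables, $C(G_K)$ is the complex of Theorem~\ref{thm:grid}, tensored
with $\kk$.

For a complete resolution $S$, define $G_S$ as follows. Remove the two $X$'s
from each block, keeping the extra markings. If $p$ is smoothed, put $X$'s in
the other two squares of its block. If $p$ is singular, delete the two
circles through $z_p$ and put one $X$ in the resulting square.

Each vertex $v$ of $S$ now has a row and a column, which meet at a marking
$X_v$. Each edge $e\colon u\to v$ has a marking $O_e$ in row $u$ and column
$v$. Omitting $X_v$, the ratio of the weight of row $v$ to that of column $v$
is
\begin{equation}\label{eq:rho}
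 \rho_v=t^{|v|}\prod_{e\text{ out of }v}U_e\Big/\prod_{e\text{ into }v}U_e,
\end{equation}
where we set $|{*}|=-2n$. Indeed, before any circles are deleted, the two
rows through a block have weights $tU_{a'},tU_{b'}$, and the two columns have
weights $U_{c''},U_{d''}$.

\section{Calculation for complete resolutions}\label{sec:calc}

Fix a complete resolution $S$. Let $B$ be the quotient of $R$ by the elements
$Q_W$, so that $\Alg(S)$ is the quotient of $B$ by the $L_p$ at the singular
vertices.

\begin{theorem}\label{thm:vertex}
\textup{(a)} There is an isomorphism of $R$-modules $H_*(C(G_S))\cong B$
taking $[\Lambda]$ to $1$.

\textup{(b)} The Koszul complex on $B$ of the elements $L_p$, for $p$
singular, has homology only in degree zero. The same holds if $U_0$ is added
to these elements.
\end{theorem}

We first bound the degrees of the generators, then invert the variables, and
then combine the two steps.

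\subsection{A grading}

Let $\Gamma=H^1(S;\Z)$, the quotient of $\Z^E$ by coboundaries, and grade $R$
by $\deg U_e=[e]\in\Gamma$. By a \emph{circuit} we mean an embedded,
coherently oriented cycle $Z$ in $S$; it may pass through $*$. We write $\#Z$
for its number of edges, and $\langle\gamma,Z\rangle$ for the value of
$\gamma\in\Gamma$ on it.

Let $G$ be obtained from $G_S$ by permuting the columns, and let $m$ be its
size. Within each row, place the $X$ at one third of the height and the $O$'s
at two thirds. The \emph{segment} of $e\colon u\to v$ runs upwards in column
$v$ from $O_e$ to $X_v$. A column is \emph{active} at the heights covered by
its segments; these form an arc. Two columns \emph{overlap} if they are
active at a common height, or equivalently at a common integer height.

For $i\in\Z$ and a height $\tau$, define $h(i,\tau)\in\Gamma$ by
$h(0,\tau)=0$ and
\[
 h(i+1,\tau)-h(i,\tau)=\sum[e],
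\]
the sum being over the segments in the column $[i,i+1]$ which cover the
height $\tau$. If a region $[i,i']\times[\tau,\tau']$ contains no $X$ and has
no $O$ on its boundary, then
\begin{equation}\label{eq:h}
 h(i',\tau')-h(i,\tau')-h(i',\tau)+h(i,\tau)
 =\sum_{O_e\text{ in the region}}[e].
\end{equation}
For integer $\tau$, the period $h(i+m,\tau)-h(i,\tau)$ is a constant, since
passing a row changes it by a coboundary. Let $h(\x)$ be the sum of $h$ over
the points of $\x$, with abscissae taken in $[0,m)$, and put
\[
 \deg\x=h(\x)-h(\Lambda).
\]
By \eqref{eq:h}, the differential of $C(G)$ preserves this $\Gamma$-grading.

\subsection{Sorting the columns}

The maps in the next proof are the pentagon and hexagon maps of \cite{MOST}.
We obtain all their properties at once from \eqref{eq:signs}, by allowing
matrices as weights.

\begin{lemma}\label{lem:commute}
Suppose that the columns $[i-1,i]$ and $[i,i+1]$ of $G$ do not overlap, where
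$0<i<m$. Let $G'$ be obtained by exchanging them. Then $C(G)$ and $C(G')$ are
homotopy equivalent as $\Gamma$-graded differential $R$-modules.
\end{lemma}

\begin{proof}
Let $\beta$ be the circle between the two columns. At the height of each
marking of weight $w$ in the left column, place the matrix $\diag(w,1)$ on
$\beta$. For the right column use $\diag(1,w)$. In the two gaps between the
active arcs, at generic heights $\tau_1$ and $\tau_2$, place
\[
 \begin{pmatrix}1&0\\ s&1\end{pmatrix}\qquad\text{and}\qquad
 \begin{pmatrix}1&s'\\ 0&1\end{pmatrix},
\]
where $s,s'$ are indeterminates. Going down $\beta$, we apply these matrices
in the order met. Going up, we apply their adjugates. The extra markings are
units, so for a suitable labelling of the gaps the product $Y$ once down
$\beta$ is, up to cyclic order,
\[
 \begin{pmatrix}0&0\\0&\lambda\end{pmatrix}
 \begin{pmatrix}1&0\\ s&1\end{pmatrix}
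 \begin{pmatrix}\mu&0\\0&0\end{pmatrix}
 \begin{pmatrix}1&s'\\ 0&1\end{pmatrix}
\]
with $\lambda,\mu$ units. Thus $\tr Y=\lambda\mu ss'$.

Give each rectangle $r$ a matrix weight $\mathbf w(r)$. If $r$ has no side on
$\beta$, this is the scalar $w(r)$. Otherwise $r$ moves the point of the
state on $\beta$ along that side: down if it is the right side of $r$, and up
if it is the left. Then $\mathbf w(r)$ is the product along this path, times
the weights of the markings in $r$ outside the two columns. Define
$\mathcal D(\x\otimes v)=\sum\epsilon(r)\,\y\otimes\mathbf w(r)v$ for
$v\in R[s,s']^2$.

For a composite of two rectangles, $\mathbf w(r_2)\mathbf w(r_1)$ depends
only on the initial state and the two-chain $r_1+r_2$. It suffices to check
this when the weights of the markings are invertible indeterminates. Then
$\adj F=(\det F)F^{-1}$ for each matrix $F$ on $\beta$. Hence $\mathbf w(r)$
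is the holonomy of a local system along the path in $\beta$, times the scalar
weight which $r$ would have if the markings of the left column were moved to
the right one. For a composite, both factors are determined by the two-chain
and the initial state.

So \eqref{eq:signs} applies to $\mathcal D^2$. The rows and the other columns
contain an $X$ and contribute zero. Our two columns give
\[
 \mathcal D^2=-(Y+\adj Y)=-\tr Y=-\lambda\mu ss'.
\]
Write $\mathcal D=\mathcal D_0+sP+s'P'+ss'H$. Then $\mathcal D_0$ is the
differential of $C(G)\oplus C(G')$, the map $P$ goes from the first summand
to the second, $P'$ goes back, and $H$ preserves each summand. Comparing
coefficients, $P$ and $P'$ anticommute with $\mathcal D_0$, and
\[
 PP'+P'P+\mathcal D_0H+H\mathcal D_0=-\lambda\mu .
\]
After multiplying by the parity of the state and by a unit, $P$ and $P'$ are
therefore inverse homotopy equivalences.

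It remains to check degrees. The functions $h$ of $G$ and $G'$ agree off
$\beta$, and also on $\beta$ at the heights $\tau_1,\tau_2$. Each term of
$P$, $P'$ or $H$ comes from a rectangle cut at one or both of these heights,
with the pieces weighed alternately in $G$ and in $G'$. Adding \eqref{eq:h}
over the pieces shows that the maps preserve the grading given by $h(\x)$.
Finally, $h(\Lambda)$ is the same for both grids. Its term at $X_v$ depends
only on which of the columns overlapping $v$ lie to the left of $v$.
\end{proof}

The next lemma is where the planarity and the braid form of $S$ are used.

\begin{lemma}\label{lem:window}
For each circuit $Z$, the complex $C(G_S)$ is $\Gamma$-graded homotopy
equivalent to a free complex whose generators $\x$ satisfy
\[
 0\le\langle\deg\x,Z\rangle\le\#Z-1 .
\]
\end{lemma}

\begin{proof}
In $G_S$, join each $X$ to the $O$'s in its row. With the vertical segments,
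this draws $S$ on the cylinder without crossings. The circuit $Z$ becomes an
embedded closed curve which never descends, so it crosses each horizontal
circle exactly once. The segments in the column of a vertex not on $Z$ miss
this curve. Hence the columns are of three kinds: left of $Z$, on $Z$, and
right of $Z$.

We claim that two overlapping columns of different kinds occur in this order.
This is clear if neither is on $Z$. Suppose that $u\notin Z$ and $v\in Z$ are
active on a common horizontal circle. The claim is again clear if $Z$ crosses
this circle in column $v$. Otherwise $v$ is singular, $Z$ enters it along
$d''$, and the circle lies between rows $1$ and $2$ of that crossing. The
only segment ending in row $2$ is $d'$, which belongs to $Z$. So $u$ is still
active on the next circle, and $Z$ does cross that one in column $v$. This
proves the claim.

Thus adjacent columns in the wrong order never overlap, and this remains true
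when they are exchanged. By Lemma~\ref{lem:commute} we may sort the columns,
so that the $\#Z$ columns of $Z$ become consecutive. At a lattice point,
$\langle h,Z\rangle$ is $1$ if the segment of $Z$ at that height lies to the
left, and $0$ otherwise. It is constant on each vertical circle, except for
the $\#Z-1$ circles between columns of $Z$. On each of those, the point of
$\Lambda$ lies just to the left of the segment of $Z$, and so has value $0$.
The inequalities follow.
\end{proof}

\subsection{Inverting the variables}

Let $R_*$ and $B_*$ be obtained from $R$ and $B$ by inverting all the $U_e$.
By \eqref{eq:rho}, $Q_W$ is a unit of $R_*$ times $\prod_{v\in W}\rho_v-1$.
Hence
\[
 B_*=R_*/(\rho_v-1:v\ne*).
\]
If $S$ is disconnected, take for $W$ a component not containing $*$. Then
$Q_W=t^{|W|}-1$ is a unit, and $B=B_*=0$.

If $S$ is connected, choose a spanning tree. The $\rho_v$ with $v\neq *$,
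together with the variables of the $\sigma(S)+1$ edges outside the tree, are
Laurent coordinates for $R_*$. So the $\rho_v-1$ form a regular sequence, and
$B_*$ is the Laurent polynomial ring in the latter variables. Their degrees
are a basis of $\Gamma$. Therefore each $(B_*)_\gamma$ is free of rank one
over $\kk$, generated by any Laurent monomial of degree $\gamma$.

\begin{lemma}\label{lem:torus}
There is an isomorphism $H_*(C(G_S)\otimes_RR_*)\cong B_*$ taking $[\Lambda]$
to $1$.
\end{lemma}

\begin{proof}
Let $G^\circ$ have the same $X$'s and signs as $G_S$, and as its only other
markings an $O$ of weight $V_v$ in the square directly below each $X_v$. It
represents a closed braid on one strand, so $H_*(C(G^\circ))=\Z[U]$ by
Theorem~\ref{thm:grid}. The grading $\deg$ makes sense for $G^\circ$, whose
graph is a single circuit, and equals $A(\Lambda)-A$. It counts the
horizontal circles on which the point of $\x$ is strictly to the right of the
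point of $\Lambda$. The abscissae of all states have the same sum, so
$\deg\x>0$ unless $\x=\Lambda$. Hence $[\Lambda]$ generates $\Z[U]$.

Write $v^+$ for the vertex in the row above $v$. The Koszul complex of the
elements $V_{v^+}-V_v$, $v\ne*$, is a free resolution of $\Z[U]$. It
therefore maps to $C(G^\circ)$ by a quasi-isomorphism taking $1$ to
$\Lambda$. This is a homotopy equivalence, as both complexes are bounded and
free.

Since $\prod_v\rho_v=1$, we can substitute units of $R_*$ for the $V_v$ so
that $V_{v^+}/V_v=\rho_v$ for all $v$. For a square without an $X$, let $f$
be the ratio of its weights in $G_S$ and in $G^\circ$. This is a unit, and
its products over row $v$ and over column $v$ are equal. Define $f$ on the
square of $X_v$ so that both products become $1$. Then the product $g(i,j)$
of $f$ over $[0,i]\times[0,j]$ is a well-defined function on the lattice
points of the torus. Put $g(\x)=\prod_{z\in\x}g(z)$. The product of $f$ over
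a rectangle from $\x$ to $\y$ is $g(\x)/g(\y)$, so rescaling the states
identifies the two complexes over $R_*$.

Thus $C(G_S)\otimes R_*$ is homotopy equivalent to the Koszul complex of the
$\rho_v-1$, $v\ne*$. These form a regular sequence or generate the unit
ideal, and the lemma follows.
\end{proof}

Let $\Gamma_+$ be the set of $\gamma\in\Gamma$ with
$\langle\gamma,Z\rangle\ge0$ for every circuit $Z$.

\begin{lemma}\label{lem:cone}
If $\gamma\in\Gamma_+$, then $B_\gamma\to(B_*)_\gamma$ is an isomorphism.
Otherwise $B_\gamma=0$.
\end{lemma}

\begin{proof}
The degree of a monomial lies in $\Gamma_+$, which gives the second
statement. For the first we may assume that $S$ is connected. It is enough to
show that $R$ contains a monomial of degree $\gamma$, and that any two agree
in $B$ up to a power of $t$. For a function $f$ on the vertices and an edge
$e\colon u\to v$, write $df(e)=f(v)-f(u)$.

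Represent $\gamma$ by $\mathbf k\in\Z^E$. Let $f(v)$ be the least sum of
$\mathbf k$ along an oriented path, possibly empty, which ends at $v$. It
exists because no circuit has negative sum. Then $\mathbf k-df\ge0$ is the
exponent of a monomial of degree $\gamma$.

Next suppose that $\mathbf k$ and $\mathbf k+df$ are both non-negative, for
some integer-valued $f$. The vectors $\mathbf k_j=\mathbf k+d\min(f,j)$,
$j\in\Z$, pass from the first to the second monotonically in each coordinate,
so they are non-negative. The difference $\mathbf k_{j+1}-\mathbf k_j$ is $1$
on the edges entering $\{f>j\}$, is $-1$ on those leaving it, and is $0$
elsewhere. Let $W$ be whichever of this set and its complement omits $*$. The
relation $Q_W=0$ identifies $U^{\mathbf k_j}$ with $U^{\mathbf k_{j+1}}$ up
to a power of $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vertex}}

\begin{proof}[Proof of (a)]
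Write $C=C(G_S)$. If $\langle\gamma,Z\rangle<0$ for some circuit $Z$, then
$C_\gamma$ is acyclic by the lower bound in Lemma~\ref{lem:window}. By
Lemmas~\ref{lem:torus} and~\ref{lem:cone}, it remains to show that
$C_\gamma\to(C\otimes R_*)_\gamma$ is a quasi-isomorphism for
$\gamma\in\Gamma_+$.

For each edge, consider the exact sequence of free $\kk$-modules
\[
 0\to\kk[U_e]\to\kk[U_e^{\pm1}]\to\kk[U_e^{\pm1}]/\kk[U_e]\to0 .
\]
The tensor product of these resolutions of the rings $\kk[U_e]$ is an exact
sequence of graded $R$-modules
\[
 0\to R\to R_*\to\bigoplus_{\#F=1}R_F\to\bigoplus_{\#F=2}R_F
 \to\dots\to R_E\to0 .
\]
Here $F\subset E$, and $R_F$ has as a basis the Laurent monomials whose
exponents are negative on $F$ and arbitrary off $F$. Since $C$ is free, it
suffices to show that $(C\otimes R_F)_\gamma$ is acyclic for every non-empty
$F$. There are two cases.

Suppose that $F$ contains a circuit $Z$. The degree of every monomial in
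$R_F$ takes a value at most $-\#Z$ on $Z$, whereas
$\langle\gamma,Z\rangle\ge0$. Replace $C$ by the complex of
Lemma~\ref{lem:window}. By the upper bound there, the tensor product is zero
in degree $\gamma$.

Suppose that $F$ contains no circuit. Then some vertex $v$ has an incoming
edge in $F$ and no outgoing edge in $F$. Let $w_{\rm out}$ and $w_{\rm in}$
be the weights of row $v$ and column $v$, omitting $X_v$. On $R_F$ the first
acts invertibly and the second locally nilpotently, so
$w_{\rm out}-w_{\rm in}$ acts invertibly. On $C$ this element is
null-homotopic: give $X_v$ an indeterminate weight $s$, and take the
coefficient of $s$ in \eqref{eq:square}. Hence $C\otimes R_F$ is acyclic.
\end{proof}

\begin{proof}[Proof of (b)]
We may assume that $S$ is connected. By Lemma~\ref{lem:cone}, in each
polynomial degree the Koszul complex is a finite complex of finitely
generated free $\kk$-modules. Such a complex is exact in positive degrees if
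it is so modulo every maximal ideal. We may therefore assume that $\kk$ is a
field, and then that it is algebraically closed. Now $B\subset B_*$ is a
graded domain of dimension $\sigma(S)+1$.

Reflection in a vertical line reverses the direction of every rectangle and
preserves \eqref{eq:signs}. So $\operatorname{Hom}_R(C,R)$ is the complex of
the reflected grid. The proof of (a) applies unchanged to that grid, since
reflection preserves the ratios $\rho_v$ and the drawing used in
Lemma~\ref{lem:window}. Thus both $C$ and its dual have homology in a single
degree. It follows that $\operatorname{Ext}^i_R(B,R)$ is non-zero for only
one $i$. The least such $i$ is the codimension of $B$ and the greatest is its
projective dimension, so $B$ is Cohen--Macaulay by the Auslander--Buchsbaum
formula. (Alternatively, apply Hochster's theorem \cite{Hochster} to
$B=\kk[\Gamma_+]$.)

A homogeneous system of parameters in a graded Cohen--Macaulay ring is a
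regular sequence \cite[Section~2.1]{BH}. So it remains to see that the
$\sigma(S)+1$ elements $L_p,U_0$ have no common zero in
$\operatorname{Spec}B$ other than the origin. At a common zero, the local
relations give $\{tU_a,tU_b\}=\{U_c,U_d\}$ as multisets at every crossing.
Match the incoming edges with the outgoing ones accordingly. This divides
$e_0,\dots,e_{2n}$ into a path starting with $e_0$ and some closed loops,
along which the value is divided by $t$ at each crossing. The values on the
path vanish because $U_0=0$. Those on a loop of length $k$ vanish because
$k\le 2n$, so that $t^k\ne1$.
\end{proof}

\section{A cube of resolutions}\label{sec:cube}

\begin{prop}\label{prop:cube}
There is a bigraded complex $(T,D)$ of finitely generated free $R$-modules,
quasi-isomorphic to $C(G_K)$, with a decomposition $T=\bigoplus_IT_I$ such
that $D(T_I)\subset\bigoplus_{J\ge I}T_J$. With the part of $D$ which
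preserves $I$,
\[
 T_I\cong C(G_{S_I})\otimes
 \bigotimes_{p\text{ singular in }S_I}\bigl(R\xrightarrow{\ L_p\ }R\bigr).
\]
\end{prop}

\begin{proof}
Remove the $X$'s from the blocks of $G_K$. In the block of $p$, add markings
of indeterminate weight $\xi_p$ to the southwest and northeast squares, and
of indeterminate weight $\eta_p$ to the other two. Call this weighted grid
$\widetilde G$. By \eqref{eq:square},
\[
 \partial^2=\sum_p\xi_p\eta_pL_p\qquad\text{on }C(\widetilde G).
\]
We cancel these terms one crossing at a time. Dropping the subscript $p$ from
the variables, let
\[
 \mathcal M_p=R[\xi,\eta]/(\xi^2,\eta^2)\ \oplus\ R\theta,\qquad
 \xi\theta=\eta\theta=0,
\]
with the first summand even and $\theta$ odd. Define an $R[\xi,\eta]$-linear
map $\delta_p$ by
\[
 \delta_p1=\theta,\quad\delta_p\theta=-L_p\,\xi\eta\quad(p\text{ negative}),
 \qquad
 \delta_p1=L_p\,\theta,\quad\delta_p\theta=-\xi\eta\quad(p\text{ positive}).
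\]
In both cases $\delta_p^2=-\xi\eta L_p$. Tensor $C(\widetilde G)$ with each
$\mathcal M_p$ over $R[\xi_p,\eta_p]$, and put $D=\partial+\sum_p\delta_p$
with the usual Koszul signs. Then $D^2=0$.

A basis element of this tensor product is a state $\x$ with a \emph{label}
$1,\xi,\eta,\xi\eta$ or $\theta$ at each crossing. Let $T$ be spanned by
those whose label at each $p$ is
\[
 1,\ \theta\ \text{or}\ \xi\eta\quad\text{if }z_p\in\x,\qquad\qquad
 \xi\quad\text{if }z_p\notin\x .
\]
In the weight of a rectangle from $\x$ to $\y$, the exponent of $\xi_p$ minus
that of $\eta_p$ is $1$ if $z_p\in\x\setminus\y$, is $-1$ if
$z_p\in\y\setminus\x$, and is $0$ otherwise. Hence $T$ is a subcomplex.

Under $D$ a label can only move forward along $1\to\xi\to\xi\eta$ or
$1\to\theta\to\xi\eta$. Keeping two labels at $p$ gives the following
quotient complexes (first and third rows) and subcomplexes (second and
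fourth).
\[
\begin{array}{c|l|l}
\text{labels}&p\text{ negative}&p\text{ positive}\\ \hline
1,\ \xi&\text{smoothing},\ I(p)=0&\text{the crossing}\\
\xi,\ \xi\eta&\text{the crossing}&\text{smoothing},\ I(p)=1\\
1,\ \theta&\text{acyclic}&\text{singularization},\ I(p)=0\\
\theta,\ \xi\eta&\text{singularization},\ I(p)=1&\text{acyclic}
\end{array}
\]
To read the table, note that in the first two rows each state has exactly one
label at $p$. The first row amounts to setting $\xi_p=1$, $\eta_p=0$, and the
second to setting $\xi_p=0$, $\eta_p=1$. The $X$'s of $G_K$ are in the
$\xi$-squares at a negative crossing, and in the $\eta$-squares at a positive
one. In the last two rows, the states contain $z_p$ and the rectangles avoid
the block. So we obtain the mapping cone of $\pm L_p$, or of $\pm1$, on the
complex in which $p$ is singular.

Discarding the acyclic part at each crossing in turn shows that $T$ is
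quasi-isomorphic to $C(G_K)$. Grouping the labels by the values $I(p)$ in the
table gives the $T_I$.

Finally, give the states their bigrading $(N,A)$ from $G_K$. Give whichever
of $\xi_p,\eta_p$ replaced the $X$'s the degree $(-2,1)$, and the other the
degree $(0,0)$. Grade the modules $\mathcal M_p$ so that the labels have the
following degrees:
\begin{equation}\label{eq:labels}
\begin{array}{c|cccc}
 &1&\xi&\theta&\xi\eta\\ \hline
p\text{ negative}&(2,-1)&(0,0)&(1,-1)&(0,0)\\
p\text{ positive}&(0,0)&(0,0)&(-1,1)&(-2,1)
\end{array}
\end{equation}
Then $D$ has degree $(-1,0)$. The labels which make up $C(G_K)$ have degree
$(0,0)$, so the quasi-isomorphism preserves the bigrading.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:vertex} and Proposition~\ref{prop:cube},
\begin{equation}\label{eq:E1}
 H_*(T_I)\cong\Alg(S_I),\qquad H_*(T_I/U_0)\cong\Alg(S_I)/U_0 .
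\end{equation}
The element $1$ is represented by the state $\Lambda$ of $G_{S_I}$, tensored
with the generators of the targets of the maps $L_p$. Call this element
$g_I\in T_I$.

Say that a state is \emph{diagonal} at $p$ if it contains the southwest
corner and the center of the block. Say that it is \emph{antidiagonal} if it
contains the midpoints of the left and bottom sides. The southwest square is
a rectangle from a diagonal state to an antidiagonal one. At a positive
crossing $g_I$ is diagonal, with label $\theta$ if $I(p)=0$ and $\xi\eta$ if
$I(p)=1$. At a negative crossing it is antidiagonal with label $\xi$ if
$I(p)=0$, and diagonal with label $\xi\eta$ if $I(p)=1$.

\begin{lemma}\label{lem:maps}
Put $f_p=1$ if $p$ is positive, and $f_p=t^k(tU_{b'}-U_{c''})$ if $p$ is
negative and $c=e_k$. Then
\[
 Dg_I=\sum_{p\,:\,I(p)=0}\pm f_p\,g_{I+p},
\]
where $I+p$ is obtained by raising $I(p)$ to $1$. The signs make the faces of
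the cube anticommute.
\end{lemma}

\begin{proof}
The maps $\delta_p$ contribute exactly the terms with $p$ positive. A
rectangle leaving $g_I$ covers the square at its own southwest corner. If
that square is outside the blocks, it contains an $X$. If it is in a diagonal
block, it carries $\xi_p$, which kills the labels $\theta$ and $\xi\eta$.

In an antidiagonal block the label is $\xi$, so the rectangle must avoid the
northeast square of the block. It thus has height one if it starts at the
bottom midpoint, and width one if it starts at the left midpoint. This leaves
two rectangles: the lower row and the left column through the block, each
with the southwest square removed. Both end at the diagonal state, and their
weights are $\eta_p\,t^{k+1}U_{b'}$ and $\eta_p\,t^kU_{c''}$. Followed by the
southwest square they make a row and a column, so their signs are opposite
by \eqref{eq:signs}.

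The complex $T$ and this calculation are defined over $\Z[t^{\pm1}]$, where
the $f_p$ are not zero-divisors. The last statement therefore follows from
$D^2=0$.
\end{proof}

\begin{lemma}\label{lem:gradings}
The bigrading of $g_I$ is that of $1\in\Alg(S_I)$ in \eqref{eq:gradings}. In
particular, $N(g_I)=n_--|I|$.
\end{lemma}

\begin{proof}
We first compute $A(\Lambda)$ for $G_K$. Formula \eqref{eq:alex} is unchanged
if a function of the abscissa is added to $\omega$. We may therefore take
$\omega(i,j)$, for $0\le i<m$, to be the number of vertical segments of the
closed braid at height $j$ to the left of $i$.

In a given row, let $k$ be the value of $\omega$ at the southwest corner of
the $X$, and $k'$ its value at the northwest corner of the $O$. The two lower
corners of the $X$ have values $k,k+1$, and the two upper corners of the $O$
have values $k',k'+1$. The other four corners add up to $2k+2k'+2$. So this
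row contributes
\[
 -k+\tfrac18(4k+4k'+4)=\tfrac12(1+k'-k).
\]
Here $k'-k$ is $1$ in row $3$ of a negative crossing, $-1$ in row $3$ of a
positive one, and $0$ in all other rows. One correction is needed: the four
corners on the right side of the last column have value $0$ rather than
$\ell$. Hence
\[
 A(\Lambda)=\frac{m+n_--n_+}2-\frac\ell2-\frac{m-1}2
 =\frac{n_--n_+-\ell+1}2 .
\]

The state $\Lambda$ of $G_K$ is diagonal at the negative crossings and
antidiagonal at the positive ones. Compare it with $g_I$, using the southwest
squares and \eqref{eq:labels}. A positive crossing changes $(N,A)$ by $(0,1)$
if it is singular, and by $(-1,1)$ if it is smoothed. A negative crossing
changes it by $(0,0)$ if it is singular, and by $(1,-1)$ if it is smoothed.
Suppose that $r_+$ positive and $r_-$ negative crossings are smoothed. Then
\[
 N(g_I)=r_--r_+=n_--|I|,\qquad A(g_I)=\frac{n-\ell+1}2-r_-,
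\]
and so $M(g_I)=N(g_I)+2A(g_I)=\sigma(S_I)-\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Filter $T$ by $|I|$. By \eqref{eq:E1}, the first page of the spectral
sequence is $\bigoplus_I\Alg(S_I)$. Its differential is $R$-linear, and so is
determined by Lemma~\ref{lem:maps}. For $p$ negative, the relation $L_p=0$
gives $f_p=-t^k(tU_a-U_d)$ in the target. Rescale each $g_I$ by the product
of these units $-t^k$ over the negative crossings with $I(p)=1$. The first
page then becomes $C(\Knot)$, with its bigrading by
Lemma~\ref{lem:gradings}.

On this page the summand indexed by $I$ lies entirely in degree $N=n_--|I|$.
The differential $d_r$ raises $|I|$ by $r$ and lowers $N$ by one, so it
vanishes for $r\ge2$. Each value of $N$ occurs in only one filtration level,
so there is no extension problem. Therefore
\[
 H_*(C(\Knot))\cong H_*(T)\cong H_*(C(G_K))=\HFKm(K;\kk)
\]
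as bigraded $R$-modules.

The complexes $T$ and $C(G_K)$ are bounded and free, so they remain
quasi-isomorphic modulo $U_0$. The same argument, with the second isomorphism
in \eqref{eq:E1}, gives $H_*(C(\Knot)/U_0)\cong\HFKa(K;\kk)$.
\end{proof}

\section{An example}\label{sec:example}

Take the two-strand braid with one positive crossing, so that $c=e_0$,
$b=d=e_1$ and $a=e_2$. The singularization has two disjoint circuits. Thus
$\Gamma_+\cong\Z_{\ge0}^2$ and $B=\kk[U_0,U_1]$, with $U_2=t^{-2}U_0$. The
linear relation is
\[
 L_p=(t-1)(U_1-t^{-1}U_0),
\]
so the algebra of this resolution is $\kk[U_0]$, generated in bigrading
$(0,0)$. The smoothing is disconnected and contributes nothing, and we
recover the knot Floer homology of the unknot. If $t=1$ were allowed, both
algebras would be $\kk[U_0,U_1]$ and the cube would be acyclic. So some
hypothesis such as \eqref{eq:units} is necessary.

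\end{document}
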